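\documentclass[a4paper,UKenglish]{lipics-v2021}
\hideLIPIcs
\title{Black Holes for Disks: Coordinated Motion Planning with Optimal Stretch}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Computational geometry}
\keywords{coordinated motion planning, reconfiguration, disk packing, makespan, stretch}
\newtheorem{question}{Question}
\numberwithin{theorem}{section}
\numberwithin{lemma}{section}
\numberwithin{proposition}{section}
\numberwithin{corollary}{section}
\numberwithin{question}{section}
\newcommand{\eps}{\varepsilon}

\begin{document}
\nolinenumbers
\maketitle

\begin{abstract}
Consider $N$ labelled disks of diameter one in the plane, each with a start and a target at distance at most $d$, where $d\ge 1$. We want to bring all disks to their targets as quickly as possible, moving them in parallel at speed at most one and without overlaps. The time needed, divided by $d$, is called the stretch. Demaine, Fekete, Keldenich, Meijer, and Scheffer proved that the stretch is constant when the disks are well separated. For disks that may touch, they showed that the worst-case stretch lies between $\Omega(N^{1/4})$ and $O(N^{1/2})$.

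We close this gap. Every instance can be solved in time $O(d+\sqrt d\,N^{1/4})$, so the worst-case stretch is $\Theta(N^{1/4})$. More generally, if the disks are at least $\eps$ apart at the start and at the end, with $0\le\eps\le1$, then the worst-case stretch is $\Theta(\min\{N^{1/4},1/\eps\})$. The proof uses a geometric version of the black holes that Bartier, Bousquet, and Mouawad introduced for token sliding in graphs.
\end{abstract}

\section{Introduction}\label{sec-intro}

Suppose that many objects share a space and that each of them has to travel only a short distance. Can they all be finished after a short time, or can they obstruct each other for much longer? This question is basic to the planning of robot swarms. It belongs to a line of work that goes back to Schwartz and Sharir~\cite{SS83}, who studied how to coordinate the motion of several disks.

\subparagraph*{Coordinated motion planning for disks.}
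Our \emph{robots} are $N$ labelled open disks of diameter one in the plane, with no obstacles. They move simultaneously, at speed at most one, and may touch but not overlap. An instance gives a start and a target for every robot. Its \emph{displacement} $d$ is the largest distance between the start and the target of a robot. Throughout, we assume $d\ge1$. The duration of a motion is its \emph{makespan}. It is at least $d$, and its ratio to $d$ is the \emph{stretch}. An instance is \emph{$\eps$-separated} if any two starts, and any two targets, are at distance at least $1+\eps$. In particular, every instance is $0$-separated.

The study of the stretch was initiated by Demaine, Fekete, Keldenich, Meijer, and Scheffer~\cite{DFKMS19}. They obtained constant stretch for robots on a rectangular grid, and deduced the same for $1$-separated disks. Chinta, Han, and Yu~\cite{CHY18} later gave constant-factor guarantees for $\frac13$-separated disks. Without separation, the situation is different. Demaine et al.\ showed that exchanging neighbours in a hexagonal packing takes time $\Omega(N^{1/4})$, and that time $O(d+\sqrt N)$ always suffices. They left open the gap between these two bounds, and to our knowledge neither exponent has been improved since. Recent work has taken other directions, such as parameterized algorithms on graphs~\cite{DEGKR24,DEGK26}, makespan bounds on graphs~\cite{MY26}, and approximation schemes among polygonal obstacles~\cite{BLSX26}.

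We show that the lower bound gives the right answer.

\begin{theorem}\label{thm-main}
Every instance with $N$ robots and displacement at most $d$, where $d\ge1$, has a schedule of makespan $O(d+\sqrt d\,N^{1/4})$.
\end{theorem}

Since $\sqrt d\,N^{1/4}\le (d+\sqrt N)/2$, this contains the earlier upper bound, and improves on it whenever $d=o(\sqrt N)$. We also prove that any fixed positive separation is enough for constant stretch.

\begin{theorem}\label{thm-sep}
Let $0<\eps\le1$. Every $\eps$-separated instance of displacement at most $d$, where $d\ge1$, has a schedule of makespan $O(d/\eps)$.
\end{theorem}

We complement these results with a lower bound. The case $\eps=0$ is due to Demaine et al., and our proof is their area argument with one additional term.

\begin{theorem}\label{thm-lower}
For all $N\ge2$ and $0\le\eps\le1$ there is an $\eps$-separated instance with $N$ robots and displacement $1+\eps$ in which every schedule has makespan $\Omega(\min\{N^{1/4},1/\eps\})$.
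\end{theorem}

\begin{corollary}
For $0\le\eps\le1$, the worst-case optimal stretch of $\eps$-separated instances with $N$ robots is $\Theta(\min\{N^{1/4},1/\eps\})$, where $1/0=\infty$.
\end{corollary}

\subparagraph*{Corridors.}
Let us explain the ideas for $d=O(1)$. The algorithm of~\cite{DFKMS19} makes room around all robots at the same time. For a dense packing, this forces the outer robots to travel a distance of order $\sqrt N$. We make room around only a few robots at a time. An empty straight corridor of constant width is enough to rearrange the robots along it, in constant time, even if they touch. Moreover, the corridor can be moved sideways at constant speed. So we can cut a dense square packing into $N^{1/4}\times N^{1/4}$ cells, pull the cells apart in time $O(N^{1/4})$, and sweep one corridor across each cell in time $O(N^{1/4})$.

This does not suffice in general. A cell with $\sqrt N$ robots can be much wider and much higher than $N^{1/4}$, and then the sweep is too slow. Such a cell is mostly empty. However, its robots may form long chains of touching disks, so the empty space is not directly usable.

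\subparagraph*{Black holes.}
We resolve this with the idea behind the galactic token sliding of Bartier, Bousquet, and Mouawad~\cite{BBM23}. They observe that a graph of large diameter has a long shortest path that avoids the neighbourhoods of the tokens. Such a path can take in all tokens and give them back on demand. It can therefore be contracted into one vertex, a \emph{black hole}, and repeating this leaves a graph of bounded diameter.

We use the same dichotomy with straight lines in place of shortest paths. If a cell is thin, we sweep it. If it is large in both directions, then some vertical slab meets few robots, and a few parallel lines in the slab are long enough to store all of them. Once these robots are absorbed, most of the slab is empty. The two sides of the slab become independent instances, and each has a corridor of its own, although the cell has not grown. Unlike in~\cite{BBM23}, we have to control the time that an absorption takes. We do so by choosing slabs near the median, which makes the costs decrease geometrically.

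Besides this idea, we borrow from~\cite{DFKMS19} the slicing of robots by rank and the use of an auxiliary grid. The only result we use without proof is the routing theorem of Alon, Chung, and Graham~\cite{ACG94}.

\subparagraph*{Further work.}
Theorem~\ref{thm-main} is tight for $d=O(1)$ and for $d=\Omega(\sqrt N)$. We do not know whether it is tight in between.

\begin{question}
Is makespan $(d+N^{1/4})\cdot\log^{O(1)}N$ always achievable?
\end{question}

Our proof uses that a disk with only two close neighbours can always slide away from both. A ball in a thin layer of balls has more neighbours, so the following is open.

\begin{question}
Is the worst-case stretch for $N$ unit balls in $\mathbb R^3$ of order $N^{1/6}$?
\end{question}

\subparagraph*{Organization of the paper.}
Section~\ref{sec-prelim} fixes the notation. Section~\ref{sec-corridors} gives the rules for working with corridors and proves Theorem~\ref{thm-sep}. Black holes are introduced in Section~\ref{sec-holes}, and Theorem~\ref{thm-main} is proved in Section~\ref{sec-main}. Section~\ref{sec-lower} contains the lower bound.

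\section{Preliminaries}\label{sec-prelim}

We identify a robot with its centre. A \emph{configuration} $A$ assigns to each robot $p$ a point $A(p)=(A_x(p),A_y(p))$ such that distinct robots are at distance at least $1$. An \emph{instance} is a pair $(S,T)$ of configurations of the same robots. A \emph{schedule} from $S$ to $T$ is a motion in which every robot has speed at most $1$ and the robots form a configuration at all times. Schedules can be reversed and concatenated. Schedules for different sets of robots can be run in parallel if they are confined to regions at distance at least $1$.

Rectangles are axis-parallel. A \emph{slab} is a set $I\times\mathbb R$, where $I$ is an interval, and its \emph{width} is the length of $I$. For a rectangle $Q$, we let $Q^{+r}$ be obtained by moving each side of $Q$ outwards by $r$. A schedule has \emph{margin} $r$ (with respect to $Q$) if all robots stay in $Q^{+r}$. We write $e=(1,0)$. All constants, including those hidden in $O(\cdot)$ and $\Omega(\cdot)$, are absolute. In the upper bounds we round $d$ up and assume that it is a positive integer.

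\begin{theorem}[Alon, Chung, and Graham~\cite{ACG94}]\label{thm-acg}
Place one token on each vertex of an $a\times b$ grid. Any permutation of the tokens can be realized in at most $2a+b$ rounds, where in each round the tokens are exchanged along the edges of a matching.
\end{theorem}

\section{Corridors and separated instances}\label{sec-corridors}

We begin with five rules for building schedules. In Rules R1 to R4, $A$ and $B$ are configurations of the same robots, both contained in a rectangle $Q$. The constants $c_0,c_1,c_2,c_3\ge1$ are fixed in the proofs. Each rule may also be used with the two axes exchanged.

\begin{itemize}
\item Rule R1 (shift rule): Suppose that every robot has the same ordinate in $A$ and $B$, and that no two robots are in strictly opposite left-to-right orders in $A$ and $B$. Then $A$ can be moved to $B$ in time $\max_p|A(p)-B(p)|$ with margin $0$.

\item Rule R2 (strip rule): Suppose that $Q$ has width at most $w$, where $w\ge1$, and that $(A,B)$ has displacement at most $D$. Then $A$ can be moved to $B$ in time $O(w+D)$ with margin $c_0w$.

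\item Rule R3 (corridor rule): Suppose that $(A,B)$ has displacement at most $D$, and that some slab of width $w\ge1$ contains $A(p)$ and $B(p)$ whenever $A(p)\ne B(p)$. Then $A$ can be moved to $B$ in time $O(w+D)$ with margin $c_1w$.

\item Rule R4 (sweep rule): Let $D\ge u\ge1$. Suppose that $|A_x(p)-B_x(p)|\le u$ and $|A_y(p)-B_y(p)|\le D$ for all $p$, and that some slab of width $X$ contains $A(p)$ whenever $A(p)\neq B(p)$. Then $A$ can be moved to $B$ in time $O((1+X/u)D)$ with margin $c_2u$.

\item Rule R5 (split rule): Let $A$ be a configuration in $Q$, let $a\in\mathbb R$, and let $W\ge2d+1$. Suppose that the robots are partitioned into a set $L$ with abscissae at most $a+d$ and a set $R$ with abscissae at least $a-d$. Then, in time $O(W)$ and with margin $c_3W$, we can reach the configuration obtained from $A$ by translating the robots of $R$ by $We$.
\end{itemize}

None of these bounds depends on the height of $Q$. The margin in Rule R4 does not depend on $X$ or $D$ either, which will be essential in Section~\ref{sec-holes}.

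\begin{lemma}
Rule R1, the shift rule, is valid.
\end{lemma}

\begin{proof}
Interpolate linearly. For two robots, the difference of the ordinates is constant. The difference of the abscissae does not change sign, so its absolute value is always at least the smaller of its values in $A$ and in $B$. Hence the two robots stay at distance at least $1$.
\end{proof}

In particular, suppose that we translate each robot horizontally by an amount that is a nondecreasing function of its abscissa. No distance decreases, so the result is a configuration and Rule R1 applies. We call this an \emph{opening}.

\begin{lemma}
Rule R2, the strip rule, is valid.
\end{lemma}

\begin{proof}
We may assume that $w$ is an integer and that $Q=[0,w]\times[y_0,y_1]$. We first bring the robots onto the grid $6\mathbb Z^2$, and then permute them there.

\emph{Reaching the grid.} For $0\le j\le4w$, let \emph{column} $j$ consist of the robots of $A$ with abscissa in $[j/4,(j+1)/4)$. By an opening, we translate each column $j$ into the slab $[126j,126j+\frac14)\times\mathbb R$. This takes time $O(w)$. From now on, the robots of column $j$ keep their abscissae in $[126j-60,126j+60]$, so we can treat the columns independently.

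Fix a column and number its robots from bottom to top. Consecutive ordinates differ by at least $\sqrt{15}/4>0.96$. For a robot $p$, let $a$ and $b$ be the vectors pointing to $p$ from its predecessor and from its successor. If one of them is missing, use $a=(0,1)$ or $b=(0,-1)$, respectively. Two closed half-planes through the origin have a common ray, so there is a unit vector $v=(v_x,v_y)$ with $v\cdot a\ge0$ and $v\cdot b\ge0$. The vector $a$ points upwards, $b$ points downwards, and in both the horizontal component is at most $1/\sqrt{15}$ times the vertical one in absolute value. It follows that $|v_y|\le|v_x|/\sqrt{15}$, that is, $|v_y|\le\frac14$ and $|v_x|\ge\sqrt{15}/4$.

We perform ten rounds $r=0,\dots,9$. In round $r$, each robot $p$ whose number is $r$ modulo $10$ makes three moves:
\begin{enumerate}
\item it moves along a straight line by $2v$;
\item it moves vertically to a nearest ordinate in $6\mathbb Z$;
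\item it moves horizontally, away from the column, to the abscissa $126j\pm6(10-r)$.
\end{enumerate}
Let us check that there is no collision. During the first move, the distances from $p$ to the original positions of its predecessor and successor do not decrease. Every other robot still in the column remains at vertical distance more than $1.92-0.5>1$ from $p$. After the first move, $p$ is at horizontal distance more than $1.92-0.25>1$ from all robots still in the column, and this persists. Two robots of the same round start at vertical distance more than $9.6$, and each changes its ordinate by at most $3.5$. Finally, the robots of earlier rounds are at horizontal distance at least $6$ from the whole trajectory of $p$.

So in time $O(w)$ we reach a configuration $A'$ on $6\mathbb Z^2$, and likewise a configuration $B'$ from $B$. Both lie in a rectangular subgrid $\Gamma$ with $O(w)$ columns and with ordinates in $[y_0-4,y_1+4]$. The rows of a robot in $A'$ and $B'$ differ by at most $D'=\lceil(D+7)/6\rceil$.

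\emph{Permuting on the grid.} Let $f$ be the partial injection of $\Gamma$ that maps $A'(p)$ to $B'(p)$. Place a copy $\bar\Gamma$ of $\Gamma$ directly to its right, and write $\bar z$ for the copy of $z$. We extend $f$ to a permutation of $\Gamma\cup\bar\Gamma$ as follows. If $z$ is not in the domain of $f$, map $z$ to $\bar z$. If $z$ is in the image of $f$, map $\bar z$ to the copy of $f^{-1}(z)$, and otherwise map $\bar z$ to $z$. This permutation changes rows by at most $D'$. We put dummy tokens on the vertices without robots.

Group the rows into bands of $D'$ consecutive rows, the last band being possibly smaller. Every token has its destination in its own band or in an adjacent one. At each boundary between two bands, as many tokens must cross upwards as downwards. We exchange these tokens in pairs, first at all odd boundaries and then at all even boundaries. In a third phase, we permute the tokens within each band. Each phase consists of permutations of disjoint subgrids with $O(w)$ columns and at most $2D'$ rows. By Theorem~\ref{thm-acg}, the three phases need $O(w+D)$ rounds of exchanges.

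To perform a round, each robot that has to traverse an edge steps $\frac12$ to its right, travels parallel to the edge, and steps back. All robots do this synchronously. Two robots on the same edge stay at distance at least $1$, and all other pairs stay at distance at least $5$. Thus $A'$ can be moved to $B'$ in time $O(w+D)$. The schedule from $A$ through $A'$ and $B'$ to $B$ has margin $O(w)$, which defines $c_0$.
\end{proof}

\begin{lemma}
Rule R3, the corridor rule, is valid.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the slab. The same robots lie in $\Sigma$ in $A$ and in $B$. By an opening, move the robots to the left of $\Sigma$ further left by $c_0w+1$, and those to the right of $\Sigma$ further right by the same amount. Apply Rule R2 to the robots in $\Sigma\cap Q$, and then undo the opening by Rule R1. We can take $c_1=c_0+1$.
\end{proof}

\begin{lemma}
Rule R4, the sweep rule, is valid.
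\end{lemma}

\begin{proof}
Let the slab be $[a,a+X]\times\mathbb R$, and let $n=\lfloor X/u\rfloor+2$. For $0\le j\le n$ define
\[
H_j(p)=\begin{cases}B(p)-(u+1)e&\text{if }A_x(p)<a+ju,\\ A(p)&\text{otherwise.}\end{cases}
\]
Robots of the first kind have abscissa less than $a+ju-1$, and the others have abscissa at least $a+ju$. So $H_j$ is a configuration, and it lies in $Q^{+2u}$.

The configuration $H_0$ arises from $A$ by an opening, because $A(p)=B(p)$ when $A_x(p)<a$. Since $nu>X+u$, a robot satisfies $A_x(p)<a+nu$ exactly when it satisfies $B_x(p)<a+nu$, and all other robots have $A(p)=B(p)$. Hence $H_n$ arises from $B$ by an opening.

A robot whose positions in $H_j$ and $H_{j+1}$ differ has both abscissae in the interval $[a+(j-2)u-1,\,a+(j+1)u]$, of length at most $4u$. Its displacement is $O(D)$. By Rule R3, we can move $H_j$ to $H_{j+1}$ in time $O(D)$. We can take $c_2=4c_1+2$.
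\end{proof}

\begin{lemma}
Rule R5, the split rule, is valid.
\end{lemma}

\begin{proof}
The desired placement is a configuration, since in it $L$ and $R$ are at horizontal distance at least $W-2d\ge1$. The robots with abscissa greater than $a+d$ all belong to $R$, and we translate them by an opening. The other robots of $R$ have their current and desired abscissae in $[a-d,a+d+W]$, which has length at most $2W$. We move them by Rule R3. We can take $c_3=2c_1+1$.
\end{proof}

These rules already settle the separated case, where the room for the corridors can be taken from the gaps between the robots.

\begin{proof}[Proof of Theorem~\ref{thm-sep}]
Let $\lambda$ be a sufficiently large constant, and put $\ell=\lambda d/\eps$ and $g=\ell\eps/(1+\eps)$. Then $\lambda d/2\le g\le\lambda d$. For $j\in\mathbb Z$, let $G_j$ be the set of robots with $S_x(p)\in[j\ell,(j+1)\ell)$. Let $\varphi_j$ be the horizontal contraction by the factor $1/(1+\eps)$ towards the line $x=(j+\frac12)\ell$.

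For $A\in\{S,T\}$, define $A'(p)=\varphi_j(A(p))$ for $p\in G_j$. The robots of $G_j$ remain at pairwise distance at least $1$, because the instance is $\eps$-separated. Their abscissae in $A'$ lie in $[j\ell+g/2-d,\,(j+1)\ell-g/2+d]$. So different groups are at horizontal distance at least $g-2d$, and $A'$ is a configuration.

We claim that $A$ can be moved to $A'$ in time $O(d)$. Call $p$ a \emph{border robot at $j$} if $|A_x(p)-j\ell|\le d$, and an \emph{inner robot} if it is not a border robot at any $j$. An inner robot with abscissa between $j\ell$ and $(j+1)\ell$ belongs to $G_j$. A border robot at $j$ belongs to $G_{j-1}$ or $G_j$.

First move the inner robots to their positions in $A'$, and simultaneously contract the border robots at each $j$ towards the line $x=j\ell$ by the factor $1/(1+\eps)$. This preserves the left-to-right order. It leaves the border robots at $j$ at horizontal distance at least $g/2$ from all other robots. So the result is a configuration, and Rule R1 reaches it in time $O(g)$.

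Next, for all $j$ in parallel, apply Rule R5 to the border robots at $j$, with $a=j\ell$ and $W=3d$, where $R$ consists of those in $G_j$. There is enough room, since $g/2\ge6c_3d+1$ for large $\lambda$. Now each group $G_{j-1}$ lies to the left of $G_j$, and within each group the order is that of $A$. This is the order of $A'$, so Rule R1 reaches $A'$ in time $O(g)$. The claim follows.

The instance $(S',T')$ has displacement at most $d$, and each group lies in a slab of width at most $\ell+2d$. Apply Rule R4 with $u=D=d$ to all groups in parallel. This is possible since $g-2d\ge2c_2d+1$, and it takes time $O(\ell)=O(d/\eps)$.
\end{proof}

We also need the following case of the upper bound of~\cite{DFKMS19}. We repeat their argument for completeness.

\begin{corollary}\label{cor-base}
There is a constant $c_4$ such that every instance with at most $2d^2$ robots and displacement at most $d$ has a schedule of makespan at most $c_4d$.
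\end{corollary}

\begin{proof}
Sort the robots of $S$ by abscissa and cut the list into at most $2d$ groups of at most $d$ robots. Move the $j$th group to the right by $2j$. Then, in each group, move the $i$th lowest robot up by $2i$. By Rule R1, this takes time $O(d)$, and afterwards all distances are at least $2$. Do the same for $T$. The resulting instance is $1$-separated and has displacement $O(d)$, so Theorem~\ref{thm-sep} applies.
\end{proof}

\section{The black hole rule (R6)}\label{sec-holes}

\subsection{General idea}

Our aim is to solve an instance with $M\ge d^2$ robots in time $O(\sqrt M)$, with margin only $O(d)$. The time bound alone is known from~\cite{DFKMS19}, but that schedule pushes robots outwards by a distance of order $\sqrt M$. The small margin is what will allow us to treat many cells side by side.

We proceed by recursion, so each subinstance has to receive as much margin as the whole instance. We must therefore create more free width than we use while creating it. The next rule does this: the width that it frees grows with a parameter $n$, while its margin does not.

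\subsection{Absorbing a slab}

The \emph{weight} of a slab in an instance is the number of robots that have their start or their target in it.

\begin{itemize}
\item Rule R6 (black hole rule): Let $n\ge1$ and $h\ge d$ be integers. Let $(S,T)$ be an instance of displacement at most $d$ in a rectangle $Q$ of height at least $h$. Let $\Sigma$ be a slab of width $4nd$ and weight at most $dh$ whose abscissae lie within the horizontal range of $Q$. Let $P$ be the set of robots that start or end in $\Sigma$. Then there is a configuration $\Pi$ of $P$ in $Q\cap\Sigma$, at distance at least $\frac32nd$ from the complement of $\Sigma$, with the following property. From each of $S$ and $T$, in time $O(nh)$ and with margin $5c_2d$, we can bring the robots of $P$ to $\Pi$ so that all other robots end where they began.
\end{itemize}

We say that the robots of $P$ are \emph{absorbed}. They have the same positions in the two resulting configurations, so they need not move while the rest of the instance is solved.

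\begin{lemma}
Rule R6, the black hole rule, is valid.
\end{lemma}

\begin{proof}
Let the vertical range of $Q$ be $[0,Y]$. Cut $\Sigma$ into $n$ slabs of width $4d$. In the slab with abscissae from $b$ to $b+4d$, draw $d$ vertical lines, called \emph{lanes}, at the abscissae $b+d+1,\dots,b+2d$. Assign each robot of $P$ to a small slab nearest to its start. The start is within distance $d$ of that slab. As $|P|\le dh$, we can distribute the robots of each small slab among its lanes so that each lane receives at most $h$ of them.

Consider a lane with $k\le h$ robots, whose start ordinates are $y_1\le\dots\le y_k$. We give the $i$th robot the point of the lane with ordinate
\[
y_i'=\min\{y_i,\,Y-k\}+i .
\]
Then $y'_{i+1}\ge y'_i+1$, $0\le y_i'\le Y$, and $|y_i'-y_i|\le k$. So these points form a configuration $\Pi_0$ of $P$ in $Q$. The point of a robot differs from its start, and from its target, by at most $5d$ horizontally and at most $h+d$ vertically.

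Let $A\in\{S,T\}$. The robots not in $P$ lie outside $\Sigma$, hence at distance at least $1$ from all lanes. So replacing the positions of $P$ in $A$ by $\Pi_0$ gives a configuration. In $A$, the robots of $P$ lie within distance $d$ of $\Sigma$. We can thus reach the new configuration by Rule R4 with $u=5d$, $D=5h$, and $X=(4n+2)d$. This takes time $O(nh)$ and has margin $5c_2d$.

Finally, slide the $nd$ lanes together, keeping their order, until they have spacing $1$ and are centred in $\Sigma$. By Rule R1, this takes time $O(nd)$. The resulting configuration $\Pi$ of $P$ does not depend on $A$. Its distance to the complement of $\Sigma$ is at least $2nd-nd/2$.
\end{proof}

\subsection{Solving an instance in place}

Fix an integer $c\ge\max\{c_4,5c_2\}$.

\begin{proposition}\label{prop-cell}
There is a constant $C$ with the following property. Let $M\ge d^2$ be real. Every instance with at most $M$ robots and displacement at most $d$, contained in a rectangle $Q$, has a schedule of makespan at most $C\sqrt M$ and margin $cd$.
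\end{proposition}

\begin{proof}
We use induction on $\lfloor\log_2(M/d^2)\rfloor$. If $M<2d^2$, Corollary~\ref{cor-base} gives a schedule of makespan at most $c_4d$. Its margin is at most $c_4d$, because the robots have speed at most $1$.

Assume now that $M\ge2d^2$, and put $h=\lceil\sqrt M\rceil\ge d$. If the height of $Q$ is less than $h$, apply Rule R4 with the axes exchanged and $u=D=d$. This takes time $O(h)$ and has margin $c_2d$. So we may assume that $Q$ has height at least $h$.

Let $a$ be a median of the start abscissae, so that at most $M/2$ robots start strictly on each side of the line $x=a$. Put $w=4cd$ and $q=\lceil2h/d\rceil$. Note that $qw=O(h)$.

Suppose that $a-qw$ lies in the horizontal range of $Q$. Partition $[a-qw,a)\times\mathbb R$ into $q$ slabs of width $w$. Each robot contributes to the weights of at most two of them. Hence one of them, say $\Sigma_1$, has weight at most $2M/q\le dh$. We apply Rule R6 to $\Sigma_1$ with $n=c$. If $a-qw$ is not in the horizontal range of $Q$, we skip this step.

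The new instance still lies in $Q$ and has displacement at most $d$. We treat the right side of it in the same way. That is, if $a+qw$ lies in the horizontal range of $Q$, we apply Rule R6 to a slab $\Sigma_2\subseteq[a,a+qw)\times\mathbb R$ of width $w$ and weight at most $dh$. This does not change the positions of the robots absorbed in $\Sigma_1$. Together, these steps take time $O(h)$ from $S$ and from $T$, and have margin $5c_2d\le cd$.

The chosen slabs cut $Q$ into at most three rectangles: a left one beyond $\Sigma_1$, a right one beyond $\Sigma_2$, and a middle one. A robot that has not been absorbed starts and ends outside the slabs. Since $w>d$, it starts and ends in the same rectangle. The left and right rectangles contain at most $M/2$ robots each, by the choice of $a$, and we solve them by induction. The middle rectangle has width at most $2qw=O(h)$, also when a step was skipped. We solve it by Rule R4 with $u=D=d$, in time $O(h)$.

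Each of these schedules has margin $cd$ with respect to its own rectangle. It therefore stays at distance at least $\frac32cd-cd\ge1$ from the absorbed robots, and at distance at least $w-2cd\ge1$ from the robots of the other rectangles. So we can run the schedules in parallel while the absorbed robots rest. We finish by reversing the motion that we constructed from $T$.

The margin of the whole schedule is $cd$. Its makespan is at most $C'\sqrt M+C\sqrt{M/2}$, where the constant $C'$ does not depend on $C$. This is at most $C\sqrt M$ when $C$ is large enough.
\end{proof}

\section{Arbitrary instances}\label{sec-main}

It remains to balance the time spent pulling the cells apart against the time spent inside them.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If $d\ge\sqrt N$, the result follows from Corollary~\ref{cor-base}. Otherwise let
\[
s=\big\lceil N^{1/4}/\sqrt d\,\big\rceil,\qquad W_2=2cd+2d+1,\qquad W_1=2c_3W_2+2d+1 .
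\]
Both $W_1$ and $W_2$ are $O(d)$.

Sort the robots by start abscissa and cut the list into at most $s$ nonempty groups $G_1,G_2,\dots$ of at most $\lceil N/s\rceil$ robots. Let $a_j$ be the largest start abscissa in $G_j$. In both $S$ and $T$, the robots of $G_1,\dots,G_j$ have abscissa at most $a_j+d$, and all others have abscissa at least $a_j-d$. For $j=1,2,\dots$ in turn, we apply Rule R5 to both configurations, with $W=W_1$ and $a=a_j+(j-1)W_1$, where $R$ is the union of the groups after $G_j$. The hypothesis of the rule holds. Indeed, at that moment $G_j$ and all later groups have been translated by $(j-1)W_1e$, and the earlier groups by less.

After time $O(sd)$, each group $G_j$ has been translated by $(j-1)W_1e$ in both configurations. The displacement is unchanged. The bounding rectangles of different groups, taken over starts and targets, are now at horizontal distance at least $W_1-2d=2c_3W_2+1$.

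Next we do the same inside each group, with the axes exchanged and with $W_2$ in place of $W_1$. This cuts the group into at most $s$ \emph{cells}, each with at most $\lceil N/s^2\rceil$ robots. Each application of Rule R5 leaves the horizontal range of the group by at most $c_3W_2$, and ends with all abscissae restored. So the groups can be treated in parallel, in time $O(sd)$.

We now have an instance of displacement at most $d$ in which the bounding rectangles of any two cells are at horizontal or vertical distance at least $2cd+1$. Every cell has at most $M=\lceil d\sqrt N\rceil$ robots, and $M\ge d^2$. By Proposition~\ref{prop-cell}, all cells can be solved in parallel in time $O(\sqrt M)$. We finish by reversing the motion that we constructed from $T$. The total time is $O(sd+\sqrt M)=O(\sqrt d\,N^{1/4})$.
\end{proof}

\section{The lower bound}\label{sec-lower}

As in~\cite{DFKMS19}, we show that a robot needs extra area in order to change its neighbours, and that little extra area is available. Let $\rho=1/\sqrt3$. For a robot $p$ in a configuration, let $\alpha(p)$ be the area of the part of its Voronoi cell that lies within distance $\rho$ of $p$. The first statement below is the classical estimate behind Thue's theorem; see~\cite{Hales00}.

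\begin{lemma}\label{lem-area}
We always have $\alpha(p)\ge\sqrt3/2$. Moreover, there is a constant $\gamma>0$ such that $\alpha(p)\ge\sqrt3/2+\gamma$ whenever some robot is at distance between $1.1$ and $1.5$ from $p$.
\end{lemma}

\begin{proof}
Each robot at distance less than $2\rho$ from $p$ cuts a cap off the disk of radius $\rho$ around $p$. These caps have disjoint interiors. Otherwise three robots would lie in an open disk of radius $\rho$, and two of them would be at distance less than $\sqrt3\rho=1$. Hence the truncated cell is a union of circular sectors and isosceles triangles with apex $p$, whose apex angles add up to $2\pi$.

A triangle has apex angle $\theta\le\pi/3$, with equality exactly when the corresponding robot is at distance $1$ from $p$. Put $\kappa=\sin(\pi/3)/(\pi/3)<1$. By concavity of the sine, the triangle has area $\frac12\rho^2\sin\theta\ge\frac12\rho^2\kappa\theta$, with equality only for $\theta=\pi/3$. A sector of angle $\theta>0$ has area $\frac12\rho^2\theta>\frac12\rho^2\kappa\theta$. Summing up, we get $\alpha(p)\ge\pi\rho^2\kappa=\sqrt3/2$.

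Equality forces six robots at distance $1$ from $p$, forming a regular hexagon. In that case, a point at distance $r\in[1.1,1.5]$ from $p$ has squared distance at most $r^2+1-\sqrt3r<1$ from one of the six, so it cannot hold a robot. Finally, $\alpha(p)$ is a continuous function of the relative positions of the robots within distance $1.5$ of $p$, and their number is bounded. The existence of $\gamma$ follows by compactness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
If $N<16$ or $\eps>1/20$, the claimed bound is a constant, and it suffices to exchange two robots at distance $1+\eps$. Otherwise let $n\ge4$ be the largest even integer with $n^2\le N$, and let $a=1+\eps\le1.05$. Place robots at the points
\[
a\,\big(i+j/2,\ j\sqrt3/2\big),\qquad 0\le i,j<n .
\]
In every row $j$, the robots with indices $i=2k$ and $i=2k+1$ have to exchange their positions. The remaining $N-n^2$ robots are placed far away, with targets equal to their starts, and we ignore them.

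Consider a schedule of makespan $\tau\ge1$. A robot $p$ with $1\le i\le n-2$ has a neighbour in its row with which it is not exchanged. Their distance is $a$ at the start and $3a$ at the end, and it changes at speed at most $2$. So it lies in $[1.1,1.5]$ for a total time of at least $1/5$. By Lemma~\ref{lem-area},
\[
\int_0^\tau\sum_p\Big(\alpha(p)-\frac{\sqrt3}{2}\Big)\,dt\ \ge\ \frac{\gamma}{5}\,n(n-2).
\]

On the other hand, the starts lie in a parallelogram of area at most $\frac{\sqrt3}2a^2n^2$ and perimeter $O(n)$. At any time, the truncated Voronoi cells have disjoint interiors and lie within distance $\tau+1$ of this parallelogram. The integrand is therefore $O(\eps n^2+n\tau+\tau^2)$. We obtain
\[
n^2=O(\eps n^2\tau+n\tau^2+\tau^3),
\]
so that $\tau=\Omega(\min\{1/\eps,\ n^{1/2},\ n^{2/3}\})=\Omega(\min\{1/\eps,\ N^{1/4}\})$.
\end{proof}

\end{document}
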